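\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title{Restitution and Status Quo in Bargaining:\\ A Short Proof of Pei's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Pei (2025) studies repeated bargaining in which commitments are costly and each agreement becomes the next status quo. He shows that efficiency can be approached by Markov Perfect equilibria that are asymptotically renegotiation proof. We give a short proof of this theorem using a different equilibrium, in which whatever a player gains from an aggressive demand is taken back, with interest, by his opponent's next demand. The strategies are explicit, do not depend on the initial status quo, and never lead to conflict.

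\begin{spacing}{1.3}

\section{Introduction}\label{sec1}
A negotiator who extracts a lopsided deal may hope that it will serve as a precedent. But he may equally find that the other side insists on a lopsided deal of its own the next time they meet. A response of this kind destroys no surplus, and if it has the right size, it removes the reason for being aggressive in the first place.

We use this observation to reprove the main theorem of Pei (2025). In his model, two players divide a unit of surplus in every period, each can pay to commit to a demand, and the most recent division is the default. The theorem says that as discounting and the commitment cost vanish, there are Markov Perfect equilibria whose payoffs approach the first best, and whose stage-game payoffs and continuation values approach the Pareto frontier at every status quo.

In Pei's construction, a player who seizes the whole surplus keeps almost all of it from then on, so he has to be deterred by the risk of conflict. That proof solves for mixed equilibria at the extreme and at the equal status quo, and expands the roots of two quadratic equations. It then bounds the values of further mixed equilibria in order to exclude intermediate demands. An unequal initial status quo needs another construction, based on a system of three nonlinear equations.

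None of these steps is needed here. In our equilibrium, the player with the larger share is always flexible. His opponent accepts the status quo if it is nearly equal, and otherwise demands \textit{restitution}. We choose the restitution so that all large demands are worth the same to the player who makes them. This one property both removes the gain from aggression and makes the injured player willing to ask for the prescribed amount. The value function can be written down directly, and checking it takes one identity and three comparisons. The argument also gives an explicit threshold for the discount factor and explicit error bounds.

The two proofs establish the same statement through different behavior. At the equal status quo, Pei's players both commit to one half with probability close to one, whereas ours stay flexible. An extreme status quo confers a lasting advantage in his equilibria but not in ours. These features of his construction are not part of the theorem, and we do not reproduce them.

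\paragraph{Related Literature:} The model, the definitions, and Theorem \ref{Theorem1} are due to Pei (2025), whose proof is the only earlier one we know of. His stage game builds on Crawford (1982) and Ellingsen and Miettinen (2008). Our proof uses no result from these papers.

We borrow two ideas from the theory of repeated games. The first is to protect a punishment from renegotiation by having the offender compensate the victim, as in van Damme (1989) and Farrell and Maskin (1989). The second is to calibrate a player's reaction so that his opponent is indifferent among his actions. It underlies the reactive equilibria of Kalai, Samet, and Stanford (1988) and of Kamihigashi and Furusawa (2010), whose construction with a continuum of actions is the closest to ours. What we add is a way to implement these ideas when the status quo is the only record of the past and every reaction carries a fixed cost.

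\section{Model}\label{sec2}
We recall the game in Pei (2025). Two players share one unit of a perishable good in each period $t=0,1,2,\ldots$. A share $x$ yields utility $u(x)$, where $u:[0,1]\to[0,1]$ is continuous, strictly increasing, and strictly concave, with $u(0)=0$ and $u(1)=1$.\footnote{Pei does not list continuity, which follows from the other assumptions except at $0$. Appendix \ref{secA} shows that a jump at $0$ does not affect our construction for $\delta$ near $1$ and $c$ near $0$, but leaves the game with no Markov Perfect equilibrium at some other parameter values.} In particular, $u(1/2)>1/2$. The Pareto frontier is $\mathcal{U}\equiv\{(u(x),u(1-x)): x\in[0,1]\}$.

Every period begins with a \textit{status quo} division, which in period $0$ is $(\alpha_0,1-\alpha_0)$. The players move simultaneously. Each either stays \textit{flexible} (action $f$) or pays a utility cost $c>0$ to \textit{commit} to a demand $s\in[1/2,1]$.
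\begin{itemize}
\item If nobody commits, the good is divided according to the status quo.
\item If exactly one player commits, he obtains his demand and his opponent obtains the rest.
\item If both commit to $1/2$, each obtains $1/2$. Any other pair of commitments is a \textit{conflict}, in which neither obtains any of the good.
\end{itemize}
A conflict leaves the status quo unchanged. Otherwise, today's division is tomorrow's status quo. A player's payoff is the expected discounted average of his stage-game payoffs, with weight $(1-\delta)\delta^t$ on period $t$, where $\delta\in(0,1)$.

A \textit{Markov strategy} maps a player's own status quo share to a distribution over actions. A \textit{Markov Perfect equilibrium} (MPE) is a pair of Markov strategies that are mutual best replies from every status quo. It is \textit{symmetric} if the two strategies coincide.

\section{Analysis}\label{sec3}
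A \textit{class} of MPEs specifies an MPE for every $(\delta,c)\in(0,1)\times(0,\infty)$. Consider the following two requirements, with distances measured in the maximum norm:
\begin{enumerate}
\item[(E)] The players' payoffs from the initial status quo add up to more than $2u(1/2)-\varepsilon$.
\item[(R)] At every status quo, the pair of expected stage-game payoffs and the pair of continuation values both lie within $\varepsilon$ of $\mathcal{U}$.
\end{enumerate}
A class is \textit{asymptotically efficient} if for each $\varepsilon>0$, there are $\delta^*<1$ and $c^*>0$ such that (E) holds whenever $\delta>\delta^*$ and $c<c^*$. It is \textit{asymptotically renegotiation proof} if the same is true of (R).

\begin{Theorem}[Pei 2025]\label{Theorem1}
For every strictly concave $u$ and every $\alpha_0\in(0,1)$, some class of MPEs is both asymptotically efficient and asymptotically renegotiation proof.
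\end{Theorem}

We prove the following quantitative version.

\begin{Proposition}\label{Prop1}
If $(1+\delta)u(1/2)\geq 1$ and $(1-\delta)c<1$, then there is a symmetric MPE in which, at every status quo,
\begin{enumerate}
\item at most one player commits, so there is no conflict;
\item each player's continuation value is within $(1-\delta)(1+c)$ of $u(1/2)$;
\item the pair of expected stage-game payoffs is within $2c$ of $\mathcal{U}$.
\end{enumerate}
\end{Proposition}

Since $u(1/2)>1/2$, the hypotheses hold for all $c<1$ once $\delta$ is close to $1$. Since $(u(1/2),u(1/2))\in\mathcal{U}$, parts 2 and 3 give (E) and (R) as soon as $2(1-\delta)(1+c)$ and $2c$ are below $\varepsilon$. At the remaining parameter values any MPE completes the class, and Appendix \ref{secA} supplies one. Theorem \ref{Theorem1} follows, with a single class that serves every $\alpha_0\in[0,1]$.

The condition on $\delta$ says that restitution is always affordable: two periods of equal division are worth at least as much as everything today and nothing tomorrow.

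\subsection{Proof of Theorem 1}\label{sub3.1}
It remains to prove Proposition \ref{Prop1}. Let $k\equiv(1-\delta)c<1$. As $x$ goes from $1/2$ to $1$, the difference $u(x)-u(1-x)$ increases continuously from $0$ to $1$. So there are unique $a\in(1/2,1)$ and $v>0$ with
\begin{equation}\label{3.1}
u(1-a)=v \quad\textrm{and}\quad u(a)=v+k.
\end{equation}
Because $v>u(1/2)-k$ and $(1+\delta)k<c$, the hypothesis $(1+\delta)u(1/2)\geq1$ implies
\begin{equation}\label{3.2}
(1+\delta)v+c\geq 1.
\end{equation}

\paragraph{Strategies:} A player who obtains $x>a$ by committing earns $u(x)-c$. Any excess over $v$ is repaid with interest if his utility in the next period is
\begin{equation}\label{3.3}
p(x)\equiv v-\frac{1}{\delta}\max\{u(x)-c-v,\,0\}.
\end{equation}
By (\ref{3.2}), $0\leq p(x)\leq v$. Hence there is a unique demand $g(x)\in[a,1]$ by his opponent that leaves him this utility, that is, $u(1-g(x))=p(x)$. The opponent will be willing to make any demand in
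\[
D\equiv\{a\}\cup\{s: u(s)\geq v+c\}\subset[a,1].
\]
If $g(x)\in D$, let $G(x)\equiv g(x)$. If not, then $p(x)<v$, so $u(x)>v+c$. In that case $b\equiv u^{-1}(v+c)$ exists and $a<g(x)<b$, and we let $G(x)$ be the lottery over $\{a,b\}$ that leaves expected utility $p(x)$. In both cases,
\begin{equation}\label{3.4}
G(x)\in D,\qquad \mathbb{E}\big[u(1-G(x))\big]=p(x),\qquad \big|u(G(x))-u(g(x))\big|\leq c,
\end{equation}
where the last inequality holds for the lottery because $u(b)-u(a)=c-k$.

Both players use the following strategy: \textit{if the opponent's status quo share $x$ exceeds $a$, commit to $G(x)$; otherwise, stay flexible.}

\paragraph{Incentives:} We claim that the continuation value of a player whose own share is $x$ is
\begin{equation}\label{3.5}
V(x)\equiv
\begin{cases}
v & \textrm{if } x\leq 1-a,\\
u(x) & \textrm{if } 1-a\leq x\leq a,\\
(1-\delta)p(x)+\delta v & \textrm{if } x>a.
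\end{cases}
\end{equation}
Define the \textit{worth} of an action, given the opponent's strategy, as the expectation of $(1-\delta)$ times the stage-game payoff plus $\delta$ times $V$ at the player's next share. It suffices to show that at every $x$, the prescribed actions are worth $V(x)$ and no action is worth more. Indeed, since $V$ is bounded, iterating these relations shows that the prescribed strategy yields $V(x)$ and that no strategy, Markov or not, yields more.

\begin{Lemma}\label{L1}
Against a flexible opponent, every demand is worth at most $v$, and every demand in $D$ is worth exactly $v$.
\end{Lemma}
\begin{proof}
Demand $s$ is worth $(1-\delta)(u(s)-c)+\delta V(s)$. For $s\in[1/2,a]$, this is $u(s)-k\leq v$, with equality at $s=a$. For $s>a$, (\ref{3.3}) and (\ref{3.5}) give
\[
(1-\delta)(u(s)-c)+\delta V(s)=(1-\delta)\min\{u(s)-c,\,v\}+\delta v\leq v,
\]
with equality when $u(s)\geq v+c$.
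\end{proof}

Now consider a player whose share is $x$.
\begin{enumerate}
\item If $x<1-a$, his opponent is flexible. His prescribed demands lie in $D$, so they are worth $v=V(x)$ and no other demand is worth more. Action $f$ is worth $(1-\delta)u(x)+\delta v<v$.
\item If $1-a\leq x\leq a$, his opponent is flexible. Action $f$ is worth $u(x)=V(x)\geq v$, and no demand is worth more than $v$.
\item If $x>a$, his opponent demands $G(x)\geq a>1/2$. Since $V(1-G(x))=v$, action $f$ is worth $(1-\delta)p(x)+\delta v=V(x)>0$ by (\ref{3.4}). Every demand causes a conflict and is worth $\delta V(x)-k<V(x)$.
\end{enumerate}
So the strategies form a symmetric MPE with value function $V$.

\paragraph{Payoffs:} Part 1 holds because at most one share exceeds $a$. For part 2, both $u(1/2)$ and all values of $V$ lie in $[\delta v,v+k]$, an interval of length $(1-\delta)(v+c)\leq(1-\delta)(1+c)$. For part 3, the stage-game payoffs are on $\mathcal{U}$ when both players are flexible. If one player's share is $x>a$, then by (\ref{3.4}) he expects exactly $u(1-g(x))$, while his opponent expects $\mathbb{E}[u(G(x))]-c$, which is within $2c$ of $u(g(x))$. \qed

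\appendix
\section{Remaining Parameter Values and Utility Functions}\label{secA}
By definition, a class contains an MPE even at values of $(\delta,c)$ that play no role in the limit. Section \ref{sub3.1} provides one whenever $k<1$ and (\ref{3.2}) holds. We treat the other two cases by the same method, and then comment on the assumptions on $u$.

\paragraph{The case $k\geq1$:} Let both players always be flexible, so that $V=u$. Every demand $s$ is worth $u(s)-k\leq0$, so this is an MPE.

\paragraph{The case where $k<1$ and (\ref{3.2}) fails:} Here $w\equiv(1-c)/(1+\delta)>v$. Call the player with the smaller share \textit{poor} (player $2$ in a tie) and the other \textit{rich}. Call a status quo \textit{settled} if the poor player's share has utility at least $w$. At a settled status quo, both players are flexible and their values are the utilities of their shares. At any other, including $(1,0)$ and $(0,1)$, the poor player demands $1$ and has value $w$, while the rich player is flexible and has value $\delta w$.

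Consider a demand $s$ against a flexible opponent. If the resulting status quo is settled, then $u(1-s)\geq w>v$, so $s<a$ and the demand is worth $u(s)-k<w$. If it is unsettled and the demander is rich there, the demand is worth $(1-\delta)(u(s)-c)+\delta^2w\leq w$, with equality at $s=1$. If it is unsettled and the demander is poor there, then $u(s)<w$ and the demand is worth less than $w$. So the best demand is $1$, and it is worth $w$.

It follows that $f$ is optimal at a settled status quo. At an unsettled one, $f$ is worth less than $w$ to the poor player, while the rich player obtains $\delta w$ from $f$ and $\delta^2w-k$ from any demand. Hence this is an MPE.

\paragraph{Weakly concave utility:} Pei notes that the theorem extends to weakly concave $u$. So does our proof. For continuous $u$, it uses concavity only through $u(1/2)>1/2$, which holds unless $u$ is linear. If $u$ is linear, then since none of the above equilibria involves conflict, stage-game payoffs and continuation values lie on $\mathcal{U}$ before commitment costs are deducted. Thus (E) and (R) hold whenever $c<\varepsilon$.

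\paragraph{A jump at zero:} Suppose that $u$ is strictly concave and $u_0\equiv\lim_{x\downarrow0}u(x)>0$. Section \ref{sub3.1} applies unchanged provided that $a$ and $g(x)$ exist, which they do if $k<1-u_0$ and $p(1)>u_0$. As $\delta\to1$ and $c\to0$, we have $k\to0$ and $p(1)\to2u(1/2)-1$. The last number exceeds $u_0$, because $2u(1/2)>u(1/4)+u(3/4)\geq u_0+1$. So the conclusions of Proposition \ref{Prop1} still hold for all $\delta$ near $1$ and $c$ near $0$.

For such $u$, Theorem \ref{Theorem1} can only be read as a statement about parameters near the limit, since elsewhere an MPE need not exist. To see this, take $\delta=1/2$ and $k<1$ with $ku_0>4(1-k)$. In any MPE, all values lie in $[0,1]$. Suppose that some demand is optimal for a player with a positive share and value $z$, and that it is met with probability $r$. Then $z\leq r+z/2-k$, so $r\geq k$ and $z\leq2(1-k)$. But $f$ would give him a positive share with probability at least $r$, and hence a payoff of at least $ku_0/2>z$. So players with positive shares never commit. A player with share $0$ can therefore obtain $u(s)-k$ for every $s\in[1/2,1)$, and his value is at least $1-k>0$. Neither $f$ nor any $s<1$ attains this value, so each player must demand $1$ when his share is $0$. His value is then $(1-c)/(1+\delta)<1-k$, a contradiction.

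\end{spacing}

\end{document}
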